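\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\kand}{k\mathsf{AND}}
\newcommand{\maxkand}{\textsf{Max-}\kand}
\newcommand{\veca}{\mathbf{a}}
\newcommand{\vecb}{\mathbf{b}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\title{On the sketching approximability of $\maxkand$: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of $\maxkand$ is a list of conjunctions, each of $k$ literals, over $n$ Boolean variables. Chou, Golovnev, Sudan, and Velusamy~\cite{CGSV21} expressed the threshold $\alpha(\kand)$ for approximating this problem with $o(\sqrt n)$-space sketches as the value of a min-max problem. Boyland, Hwang, Prasad, Singer, and Velusamy~\cite{BHP22} evaluated it for every $k\ge2$. They guessed a saddle point for each parity of $k$ and verified it by calculation.

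In this work, we give a simpler proof of their theorem. After one change of variables, the objective is a fraction whose numerator and denominator can be optimized separately and have a common optimizer. The numerator is handled by the AM--GM inequality, and the denominator by finding the largest term of a sequence. The proof takes about a page from the definition, treats all $k$ together, and uses no calculus.

Its equality case also shows that the optimal pair of hard distributions is unique. It follows that the ``padded one-wise pair'' criterion for streaming lower bounds falls short of $\alpha(\kand)$ for every $k\ge3$. In \cite{BHP22} this was shown for $k=3$, with computer assistance.
\end{abstract}

\section{Introduction}

We revisit the main theorem of Boyland, Hwang, Prasad, Singer, and Velusamy~\cite{BHP22}, which determines how well small sketches can approximate $\maxkand$. We first recall the problem and the model.

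\subsection{Setup: Sketching algorithms for $\maxkand$}

Fix $k\ge2$. A \emph{constraint} on $n$ variables consists of distinct indices $j_1,\ldots,j_k\in[n]$ and a \emph{pattern} $\veca\in\{-1,1\}^k$. It is satisfied by $\sigma\in\{-1,1\}^n$ if $\sigma_{j_t}=a_t$ for all $t$. An instance $\Psi$ of $\maxkand$ is a list of constraints with nonnegative weights, and $\mathsf{val}_\Psi$ is the largest fraction of the weight that one assignment satisfies. An \emph{$\alpha$-approximation} returns a number in $[\alpha\cdot\mathsf{val}_\Psi,\mathsf{val}_\Psi]$ with probability at least $\frac23$.

A \emph{streaming} algorithm sees the constraints once, in order, and has limited memory. It is a \emph{sketching} algorithm if its memory states on two streams can be merged into its state on their concatenation.

\subsection{Prior work and motivations}

\subsubsection{Prior results on sketching $\maxkand$}

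Chou, Golovnev, and Velusamy~\cite{CGV20} proved that for $k=2$, the threshold for approximation in $o(\sqrt n)$ space is $\frac49$. Chou, Golovnev, Sudan, and Velusamy~\cite{CGSV21} then showed that every Boolean predicate $f$ has such a threshold $\alpha(f)$ for sketching algorithms. Their theorem describes $\alpha(f)$ as the value of an optimization problem (see Section~\ref{sec:framework}), which remains to be solved for each $f$. They also extended their lower bound to all streaming algorithms when the hard distributions form a \emph{padded one-wise pair}.

Boyland \emph{et al.}~\cite{BHP22} solved the optimization problem for $\kand$ by what they call the \emph{max-min method}, which we review in Section~\ref{sec:maxmin}. They also showed that padded one-wise pairs cannot reach the threshold when $k=3$.

\subsubsection{Questions from previous work}

Their proofs suggest two questions.
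\begin{enumerate}
\item The max-min method starts from a saddle point guessed from computer experiments, and \cite[\S2.3]{BHP22} notes that the usual minimax theorems do not supply one. Is there a simple reason for it to exist, and can it be derived?
\item The result on padded one-wise pairs rests on a uniqueness statement checked in Mathematica \cite[\S6]{BHP22}. Does it have a proof by hand, valid for all $k\ge3$?
\end{enumerate}

\subsection{Our results}

\subsubsection{The sketching approximability of $\maxkand$}

For odd $k\ge3$, write
\[
\alpha'_k\eqdef\left(\frac{k^2-1}{4k^2}\right)^{(k-1)/2}.
\]
In Sections~\ref{sec:formulas} and~\ref{sec:analysis}, we answer the first question with a new proof of the following theorem.

\begin{theorem}[\cite{BHP22}]\label{thm:main}
Let $k\ge2$. Then $\alpha(\kand)$ equals $\alpha'_k$ if $k$ is odd and $2\alpha'_{k+1}$ if $k$ is even.
\end{theorem}

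The proof uses only the definition of $\alpha(\kand)$ and the AM--GM inequality. It yields one formula for all $k$, and parity enters only when we rewrite that formula in the notation above.

\subsubsection{Sketching vs.\ streaming approximability}

The equality case of the same proof answers the second question.

\begin{theorem}[Informal version of Theorem~\ref{thm:padded}]
For every $k\ge3$, the hardness ratios given by padded one-wise pairs are bounded away from $\alpha(\kand)$.
\end{theorem}

We prove this in Section~\ref{sec:padded}. It is not needed for Theorem~\ref{thm:main}.

\subsection{Related work}

The results of \cite{BHP22} are also presented in Singer's thesis~\cite{Sin22}. The closest later work is Singer's study of oblivious algorithms~\cite{Sin23}, which shows that the same constant is the best ratio achievable by rounding each variable according to the sign of its bias. There, the lower bound on the ratio comes from a dual linear program and a two-sided form of Bernoulli's inequality. The upper bound adapts the hard instances of \cite{BHP22}, and again involves a derivative computation and a split by parity.

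Both of our tools are classical. The change of variables is exponential tilting, familiar from large deviations. Bounding the generating function of a sum of independent bits by AM--GM is a step in Hoeffding's proof of his inequality~\cite{Hoe63}. What we add is the observation that together they solve this min-max problem.

\section{Our techniques}

\subsection{The framework of Chou, Golovnev, Sudan, and Velusamy for $\kand$}\label{sec:framework}

We follow the notation of \cite[\S2.1]{BHP22}, specialized to $\kand$. The \emph{weight} of a pattern is its number of $1$'s. Let $\Delta_k$ be the set of distributions on $\{-1,1\}^k$ that are invariant under permuting coordinates. A distribution $\cD\in\Delta_k$ is specified by the total masses $\cD\langle0\rangle,\ldots,\cD\langle k\rangle$ that it gives to each weight. Its \emph{marginal} is $\mu(\cD)\eqdef\Exp_{\veca\sim\cD}[a_1]$.

For $p\in[0,1]$, a \emph{$p$-biased assignment} $\vecb\in\{-1,1\}^k$ has independent coordinates, each equal to $1$ with probability $p$. Let $\lambda(\cD,p)$ be the probability that $\vecb$ satisfies an independent pattern $\veca\sim\cD$, that is, $\lambda(\cD,p)\eqdef\Pr[\veca=\vecb]$. Set
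\[
\beta(\cD)\eqdef\max_{p\in[0,1]}\lambda(\cD,p)
\qquad\text{and}\qquad
\gamma(\cD)\eqdef\lambda(\cD,1).
\]
The quantity in Theorem~\ref{thm:main} is defined by
\begin{equation}\label{eq:alpha}
\alpha(\kand)\eqdef\inf_{\cD_N,\cD_Y\in\Delta_k:\ \mu(\cD_N)=\mu(\cD_Y)}\ \frac{\beta(\cD_N)}{\gamma(\cD_Y)}.
\end{equation}
Note that $\beta(\cD)\ge\lambda(\cD,\frac12)=2^{-k}$. Throughout, a positive number divided by zero is $+\infty$.

The next theorem gives this number its algorithmic meaning, as it does in \cite{BHP22}. It plays no part in evaluating \eqref{eq:alpha}.

\begin{theorem}[{\cite{CGSV21}, in the form stated in \cite[\S2.1]{BHP22}}]
For every $\epsilon>0$, $\maxkand$ has an $(\alpha(\kand)-\epsilon)$-approximation by a linear sketch of size $O(\log n)$, while every sketching $(\alpha(\kand)+\epsilon)$-approximation uses $\Omega(\sqrt n)$ space.
\end{theorem}

\subsection{The earlier approach: The max-min method}\label{sec:maxmin}

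The proof in \cite[\S\S3--4]{BHP22} first eliminates $\cD_Y$ from \eqref{eq:alpha}. It then names a candidate distribution $\cD_N^*$ and bias $p^*$ for each parity of $k$, and proves an upper and a lower bound in each case. For the upper bound, it differentiates the degree-$k$ polynomial $\lambda(\cD_N^*,\cdot)$, factors the derivative, examines the critical points, and evaluates the objective at $p^*$. For even $k$, these calculations are done on a mixture of two weights with masses proportional to $(\frac k2+1)^2$ and $(\frac k2)^2$. For the lower bound, it fixes $p=p^*$, reduces to $k+1$ inequalities, and proves them by induction outward from the middle weights. The two bounds are then seen to agree.

\subsection{Our contribution: Conditioning on satisfaction}\label{sec:idea}

Fix a bias $P$. We describe $\cD_N$ by the weight $J$ of a pattern \emph{conditioned on being satisfied} by a $P$-biased assignment. In terms of $J$, the objective is a fraction with two properties:
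\begin{itemize}
\item The numerator is at least $1$. By AM--GM, it equals $1$ whenever $J$ lives on two consecutive integers and has mean $kP$.
\item The denominator is $\Exp[h(J)]$, where $h(i)$ is proportional to $i\,(\frac{1-P}{P})^i$. It is largest when $J$ lives on the maximizers of $h$.
\end{itemize}
So one $J$ optimizes both, provided that $h$ is maximized at two consecutive integers $m,m+1$ that enclose $kP$. This tells us what to choose. The tie $h(m)=h(m+1)$ means $P=\frac{m+1}{2m+1}$, and then $m\le kP\le m+1$ means $k\in\{2m,2m+1\}$.

Three ingredients are shared with \cite{BHP22}: the elimination of $\cD_Y$, the value of $P$ (their $p^*$), and the bound on $h$, which restates their $k+1$ inequalities. We prove what we need of these in a few lines. The conditioning and AM--GM replace their entire upper-bound calculation. We never write down the hard distribution or locate a critical point, and there are no separately computed bounds to reconcile.

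\section{A formula for $\alpha(\kand)$}\label{sec:formulas}

From now on, let
\[
m\eqdef\lfloor k/2\rfloor,\qquad P\eqdef\frac{m+1}{2m+1},\qquad Q\eqdef1-P=\frac{m}{2m+1}.
\]
For $i\in\{0,\ldots,k\}$, and for a random variable $J$ with values in $\{0,\ldots,k\}$, define
\[
h(i)\eqdef\frac{i}{kP^iQ^{k-i}}
\qquad\text{and}\qquad
F_J(p)\eqdef\Exp\left[\Big(\frac pP\Big)^{J}\Big(\frac{1-p}{Q}\Big)^{k-J}\right].
\]

\begin{lemma}\label{lem:formula}
With $J$ ranging over all random variables with values in $\{0,\ldots,k\}$,
\begin{equation}\label{eq:tilted}
\alpha(\kand)=\inf_J\ \frac{\max_{p\in[0,1]}F_J(p)}{\Exp[h(J)]}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\cD_N$, and let $\nu\eqdef\Pr_{\veca\sim\cD_N}[a_1=1]=\sum_i\frac ik\,\cD_N\langle i\rangle$. If $\cD_Y$ has the same marginal, then
\begin{equation}\label{eq:yes}
\gamma(\cD_Y)=\Pr_{\veca\sim\cD_Y}[\veca=1^k]\le\Pr_{\veca\sim\cD_Y}[a_1=1]=\nu,
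\end{equation}
with equality when $\cD_Y$ has mass $\nu$ on $1^k$ and the rest on $(-1)^k$. Hence $\alpha(\kand)=\inf_{\cD_N}\beta(\cD_N)/\nu$.

By definition, $\lambda(\cD_N,p)=\sum_ip^i(1-p)^{k-i}\,\cD_N\langle i\rangle$. Let $Z\eqdef\lambda(\cD_N,P)>0$, and define $J$ by
\begin{equation}\label{eq:J}
\Pr[J=i]=P^iQ^{k-i}\,\cD_N\langle i\rangle/Z.
\end{equation}
Every law on $\{0,\ldots,k\}$ arises from exactly one $\cD_N$: divide by $P^iQ^{k-i}$ and normalize. Term by term, $\lambda(\cD_N,p)=Z\,F_J(p)$ and $\nu=Z\,\Exp[h(J)]$, and $Z$ cancels in the ratio.
\end{proof}

\section{Analysis of $\alpha(\kand)$}\label{sec:analysis}

Since $2m\le k\le2m+1$ and $P>\frac12$, we have $m<kP\le m+1$. Let $J^*$ be the random rounding of $kP$: it equals $m+1$ with probability $\theta\eqdef kP-m$, and $m$ otherwise. The next two lemmas show that $J^*$ minimizes the numerator of \eqref{eq:tilted} and maximizes its denominator.

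\begin{lemma}\label{lem:num}
For every $J$ we have $\max_{p\in[0,1]}F_J(p)\ge1$, and equality holds for $J^*$.
\end{lemma}

\begin{lemma}\label{lem:den}
The maximizers of $h$ are exactly $m$ and $m+1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:num} and~\ref{lem:den}, the infimum in \eqref{eq:tilted} is attained at $J^*$, and
\[
\alpha(\kand)=\frac1{h(m)}=\frac km\,P^mQ^{k-m}.
\]
This is $(PQ)^m$ when $k=2m+1$ and $2(PQ)^m$ when $k=2m$. Finally, $(PQ)^m=\big(\frac{m(m+1)}{(2m+1)^2}\big)^m=\alpha'_{2m+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:num}]
The inequality holds because $F_J(P)=1$. For $p\in[0,1]$, put $x=p/P$ and $y=(1-p)/Q$. Then
\[
F_{J^*}(p)=x^m\,y^{k-m-1}\,\big(\theta x+(1-\theta)y\big).
\]
This is a product of $k$ nonnegative numbers whose sum is
\[
(m+\theta)\,x+(k-m-\theta)\,y=kPx+kQy=k.
\]
By AM--GM, the product is at most $1$.
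\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:den}]
We have $h(0)=0$. For $1\le i<k$, we have $h(i)>0$ and
\[
\frac{h(i+1)}{h(i)}=\frac{i+1}{i}\cdot\frac QP=\frac{1+1/i}{1+1/m}.
\]
This is greater than $1$ for $i<m$, equal to $1$ for $i=m$, and less than $1$ for $i>m$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Incompleteness of streaming lower bounds for every $k\ge3$}\label{sec:padded}

In this section, we use the equality case of the proof to extend \cite[\S6]{BHP22} from $k=3$ to all $k\ge3$. As there, we work with the symmetric form of the criterion of \cite{CGSV21}.

\begin{definition}
Distributions $\cD_Y,\cD_N\in\Delta_k$ are a \emph{padded one-wise pair} if
\[
\cD_Y=\tau\cD_0+(1-\tau)\cD_Y'\qquad\text{and}\qquad\cD_N=\tau\cD_0+(1-\tau)\cD_N'
\]
for some $\tau\in[0,1]$ and $\cD_0,\cD_Y',\cD_N'\in\Delta_k$ with $\mu(\cD_Y')=\mu(\cD_N')=0$.
\end{definition}

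\begin{theorem}\label{thm:padded}
For every $k\ge3$, there is $\delta_k>0$ such that every padded one-wise pair satisfies $\beta(\cD_N)/\gamma(\cD_Y)\ge\alpha(\kand)+\delta_k$.
\end{theorem}

We first identify the optimal pair.

\begin{lemma}\label{lem:unique}
For every $k\ge2$, exactly one pair $(\cD_Y^*,\cD_N^*)$ attains the infimum in \eqref{eq:alpha}. The distribution $\cD_Y^*$ is supported on weights in $\{0,k\}$, the distribution $\cD_N^*$ is supported on weights in $\{m,m+1\}$, and their common marginal is positive.
\end{lemma}

\begin{proof}
Sections~\ref{sec:formulas} and~\ref{sec:analysis} show that an optimal pair exists. Take any such pair, and define $J$ by \eqref{eq:J}. Then \eqref{eq:yes} is tight, $\Exp[h(J)]=h(m)$, and $\max_pF_J(p)=1$.

The first condition reads $\cD_Y\langle k\rangle=\sum_i\frac ik\cD_Y\langle i\rangle$. So $\cD_Y$ is supported on weights in $\{0,k\}$, and is determined by its marginal. The second gives $J\in\{m,m+1\}$, by Lemma~\ref{lem:den}. The third says that the interior point $P$ maximizes $F_J$, so
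\[
0=F_J'(P)=\frac{\Exp[J]}{P}-\frac{k-\Exp[J]}{Q}=\frac{\Exp[J]-kP}{PQ}.
\]
Thus $J$ has the law of $J^*$, which determines $\cD_N$ and hence $\cD_Y$.

Since $\theta>0$, the weight $m+1>\frac k2$ has positive mass under $\cD_N$. The weight $m$ has positive mass only if $\theta<1$, in which case $k=2m$. So the average weight exceeds $\frac k2$, and the marginal is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padded}]
For $k\ge3$ we have $0<m<m+1<k$, so $\cD_Y^*$ and $\cD_N^*$ have disjoint supports. If they were a padded one-wise pair, this would force $\tau=0$ and hence a zero marginal, contrary to Lemma~\ref{lem:unique}. Padded one-wise pairs have matching marginals, so by uniqueness each of them satisfies $\gamma(\cD_Y)/\beta(\cD_N)<1/\alpha(\kand)$.

The padded one-wise pairs form a compact set, being a continuous image of the compact set of tuples $(\tau,\cD_0,\cD_Y',\cD_N')$. The function $\gamma(\cD_Y)/\beta(\cD_N)$ is continuous, because $\gamma$ is linear, while $\beta$ is $1$-Lipschitz in the $\ell_1$ norm and at least $2^{-k}$. Its maximum on this set is therefore attained, and is strictly less than $1/\alpha(\kand)$.
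\end{proof}

\section*{Discussion}

The two hard distributions of \cite{BHP22} come from a single object, the random rounding of $kP$. Inverting \eqref{eq:J} gives masses on weights $m$ and $m+1$ in the proportion $(1-\theta)P:\theta Q$. For odd $k$ we have $\theta=1$, which gives their distribution on the single weight $\frac{k+1}2$. For even $k$ we have $\theta=Q$, which gives their proportion $(m+1)^2:m^2$.

Our argument uses the fact that the probability of satisfying a conjunction is a monomial in $p$ and $1-p$. We have not extended it to the other symmetric predicates treated in \cite{BHP22}, where that probability is a sum of monomials. Also, Theorem~\ref{thm:padded} limits only one lower-bound technique. It does not decide whether $\alpha(\kand)$ is the threshold for general $o(\sqrt n)$-space streaming algorithms, as conjectured for $k=3$ in \cite{BHP22,Sin25}.

\end{document}
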